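\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}

\title{Isoperimetric Profiles of Surfaces and Minor-Free Graphs:\\ An Optimal Gap Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{isoperimetric profile} $I(t)$ of a surface is the infimum of the boundary lengths of its domains of area $t$. Papasoglu proved that on a noncompact Riemannian surface of finite genus, a profile that stays above $100\sqrt t$ must grow linearly. We determine the optimal constant: either the profile grows at least linearly, or $I(t)\le(1+o(1))\sqrt{4\pi t}$ as $t\to\infty$. We also prove the corresponding theorem for vertex boundaries in infinite graphs with an excluded minor. There the optimal bound is $(1+o(1))\sqrt{12t}$. It does not depend on the excluded minor, and it is attained by the triangular lattice.
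\end{abstract}

\section{Introduction}

Unless stated otherwise, graphs are simple and locally finite, and they may be infinite. For a finite set $S$ of vertices of a graph $G$, let $N_G(S)$ be the set of vertices outside $S$ with a neighbor in $S$. The \emph{isoperimetric profile} of $G$ is
\[ I_G(t):=\min\{|N_G(S)| : S\subseteq V(G),\ |S|=t\}. \]
Surfaces are smooth and have no boundary, but they need not be complete. A surface has \emph{finite genus} if it has genus zero outside a compact set, so it may have infinitely many holes. A \emph{domain} is a compact subset with piecewise smooth boundary, not necessarily connected. The \emph{isoperimetric profile} of a Riemannian surface $M$ is
\[ I_M(t):=\inf\{\len(\partial\Omega) : \Omega\text{ is a domain in }M,\ \area(\Omega)=t\}. \]
We call a profile $I$ \emph{linear} if $\liminf_{t\to\infty}I(t)/t>0$.

The separator theorems of Lipton and Tarjan~\cite{LT79} and of Alon, Seymour and Thomas~\cite{AST90} show that $\sqrt t$ is the natural order of the profile of a finite graph with an excluded minor. Mustafa and Pach~\cite{MP26} recently proved that a finite planar graph even has nested sets of all sizes $t$ with $O(\sqrt t)$ neighbors. In the noncompact setting the profile can be linear, as in the hyperbolic plane, but there is a gap between the two behaviors. Gromov~\cite{Gr87} discovered this gap for the filling areas of loops in simply connected spaces, and Papasoglu~\cite{P09} established it for the profiles of surfaces of finite genus.

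\begin{theorem}[Papasoglu~\cite{P09}]\label{thm:papasoglu}
Let $M$ be a noncompact Riemannian surface of finite genus. If there is $t_0>0$ such that $I_M(t)\ge100\sqrt t$ for all $t\in[t_0,100t_0]$, then $I_M$ is linear.
\end{theorem}

Papasoglu also proved a simplicial version. He pointed out that his constants are far from optimal and that his method is not suited to finding the best ones. For Gromov's theorem the best constant was found by Wenger~\cite{W08}: a geodesic space is Gromov hyperbolic if every loop of sufficiently large length $L$ can be filled with area at most $(1-\varepsilon)L^2/(4\pi)$. Wenger's theorem concerns fillings by discs, and its hypothesis is imposed at every large scale.

We determine the best constant for profiles. Our result also shows that it is enough for the profile to exceed the threshold along a sequence of areas tending to infinity, however sparse.

\begin{theorem}\label{thm:surface}
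Let $M$ be a Riemannian surface of finite genus and infinite area. Then either $I_M$ is linear, or
\[ \limsup_{t\to\infty}\frac{I_M(t)^2}{t}\le4\pi. \]
\end{theorem}

For graphs we obtain an optimal constant in every proper minor-closed class that contains the planar graphs. Although the constant in the separator theorem grows with the excluded minor, the constant in the gap theorem does not.

\begin{theorem}\label{thm:graph}
Let $h$ be a positive integer and let $G$ be an infinite graph with no $K_h$ minor. Then either $I_G$ is linear, or
\[ \limsup_{t\to\infty}\frac{I_G(t)^2}{t}\le12. \]
\end{theorem}

The same proof gives a theorem on unbalanced separations of finite graphs. A \emph{dyadic interval} is an interval $[2^n,2^{n+1})$ with $n$ an integer.

\begin{theorem}\label{thm:finite}
For every $h$ and every $\varepsilon>0$ there is an integer $q$ with the following property. If $G$ is a finite graph with no $K_h$ minor, then $I_G(t)\le(1+\varepsilon)\sqrt{12t}$ for all integers $1\le t\le|V(G)|$ outside a union of at most $q$ dyadic intervals.
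\end{theorem}

The Euclidean plane shows that the constant $4\pi$ is optimal. The triangular lattice has profile $(1+o(1))\sqrt{12t}$, as a special case of Ruzsa's asymptotic solution of the vertex-isoperimetric problem in lattices~\cite{R95}. Hence the constant $12$ in Theorem~\ref{thm:graph} is optimal for every $h\ge5$. Large toroidal quotients of this lattice show that it is optimal in Theorem~\ref{thm:finite} for every $h\ge8$.

We prove Theorem~\ref{thm:surface} in Section~\ref{sec:surface}, and Theorems~\ref{thm:graph} and~\ref{thm:finite} in Section~\ref{sec:graph}. In both proofs we draw a piece of the space in the plane and show that, among many widely separated scales, there is one at which the drawing is almost homogeneous. Passing to a normed plane by differentiation and using its isoperimetric body is the strategy of Wenger~\cite{W08}. To reach one of a prescribed list of scales we use the quantitative differentiation theorem of Azzam and Schul~\cite{AS14}. The use of circle packings to find separators goes back to Miller, Teng, Thurston and Vavasis~\cite{MTTV97}, and we normalize our drawings as in Har-Peled~\cite{HP11}. The constant $12$ comes from a discrete form of the cyclic-order calibration of Burago and Ivanov~\cite{BI02,I11}.

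We do not know whether the exceptional intervals in Theorem~\ref{thm:finite} can occur when both $t$ and $|V(G)|/t$ are large in terms of $h$ and $\varepsilon$. Our results do not determine the best constant for balanced separators.

\section{Preliminaries}\label{sec:preliminaries}

The treewidth of a finite graph $G$ is denoted by $\tw(G)$. We write $|A|$ for the Lebesgue measure of a region $A\subseteq\R^2$, and $B(x,r)$ for the open Euclidean disc with center $x$ and radius $r$. All squares are axis-parallel.

The following standard result is Frederickson's division theorem~\cite{F87}, with the separators of~\cite{AST90} in place of planar separators.

\begin{theorem}[\cite{AST90,F87}]\label{thm:division}
For every $h$ there is $C_0\ge1$ such that the following holds. Let $G$ be a graph on $n$ vertices with no $K_h$ minor, and let $2\le r\le n$. Then there are at most $C_0n/r$ vertex sets, called regions, such that every vertex and every edge is contained in a region, each region has at most $r$ vertices, and at most $C_0\sqrt r$ vertices of each region lie in another region.
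\end{theorem}

\begin{lemma}\label{lem:graph-piece}
For every $h$ there is $C\ge1$ such that the following hold for every graph $G$ with no $K_h$ minor and every finite set $F\subseteq V(G)$.
\begin{enumerate}
\item[(1)] $I_G(t)\le|N_G(F)|+C\sqrt{|F|-t}$ for every integer $t$ with $1\le t\le|F|$.
\item[(2)] If $2\le r\le|F|$ and $|N_G(F)|\le|F|/\sqrt r$, then there are sets $X\subseteq U\subseteq V(G)$ with $r/C\le|U|\le r$, $|X|\le C\sqrt r$ and $N_G(U\setminus X)\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), set $m:=|F|-t$. If $m\ge2$, apply Theorem~\ref{thm:division} to $G[F]$ with $r=m$. Some region has at least $m/C_0$ vertices, and removing it from $F$ adds at most $C_0\sqrt m$ vertices to $N_G(F)$. If $m=1$, remove any one vertex. Repeat until $t$ vertices remain. Since $m$ decreases geometrically, the total increase is $O(\sqrt m)$.

For (2), apply Theorem~\ref{thm:division} to $G[F\cup N_G(F)]$, and let $n$ be the number of its vertices. The regions with fewer than $r/(2C_0)$ vertices cover at most $n/2$ vertices, so there are at least $n/(2r)$ other regions. One of them, say $U$, contains at most $2r|N_G(F)|/n\le2\sqrt r$ vertices of $N_G(F)$ that lie in no other region. Let $X$ consist of these vertices and the vertices of $U$ that lie in another region.
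\end{proof}

We use the terminology of~\cite{KTW18} for walls. An \emph{$r$-wall} is a subdivision of the elementary wall with $r$ horizontal and $r$ vertical paths. Its \emph{pegs} correspond to the degree-two vertices of the elementary wall, and they lie on its outer cycle. A wall in a graph $J$ is \emph{flat} if $J$ has a separation $(Z',Z)$ such that the wall lies in $J[Z]$, the set $Z'\cap Z$ lies on the outer cycle and contains a choice of pegs, and some reduction of $J[Z]$ can be drawn in a disc with $Z'\cap Z$ on the boundary, in the order of the outer cycle. A \emph{reduction} is obtained by repeatedly taking a separation $(P,P')$ of order at most three with $Z'\cap Z\subseteq P$, deleting $P'\setminus P$, and making $P\cap P'$ a clique.

The next theorem combines the linear grid theorem of Demaine and Hajiaghayi~\cite{DH08} with the flat wall theorem in the form of Kawarabayashi, Thomas and Wollan~\cite{KTW18}, whose bound is linear in the size of the wall.

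\begin{theorem}[\cite{DH08,KTW18}]\label{thm:wall}
For every $h$ there are $a,c>0$ such that every finite graph $J$ with no $K_h$ minor and with $\tw(J)\ge a$ has a set $A$ of at most $a$ vertices for which $J-A$ contains a flat $r$-wall with $r\ge c\tw(J)$.
\end{theorem}

\begin{lemma}\label{lem:planar-part}
For every $h$ there are $a,c>0$ such that the following holds. Let $J$ be a finite graph with no $K_h$ minor and with $\tw(J)\ge a$. Then there are disjoint sets $A,Z\subseteq V(J)$ with $|A|\le a$, and a planar triangulation $H$ whose vertices are some vertices of $Z$ and one new vertex $z$, with the following properties.
\begin{enumerate}
\item[(1)] Every edge of $J$ between vertices of $H$ is an edge of $H$. For each component $D$ of $J[Z]-V(H)$, the set $N_{J-A}(V(D))$ is a clique of $H$.
\item[(2)] Every vertex of $Z$ with a neighbor outside $Z\cup A$ is a neighbor of $z$ in $H$.
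\item[(3)] There is a set $Y\subseteq V(H)$ such that, for every set $T$ of at most $c\tw(J)$ vertices of $H$, some component of $H-T$ contains more than $0.99|Y|$ vertices of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A$ and the flat $r$-wall from Theorem~\ref{thm:wall}, with its separation $(Z',Z)$. To the reduction drawn in the disc, add a vertex $z$ adjacent to all of $Z'\cap Z$, and then add edges to obtain a triangulation $H$. This gives (2).

Property (1) is preserved by each step of the reduction. Indeed, consider a step that deletes $P'\setminus P$. An earlier component with a neighbor in $P'\setminus P$ has its whole neighborhood in $P'$, as this neighborhood is a clique. Hence every new component has its neighborhood in the clique $P\cap P'$.

For (3), let $Y$ be the set of pegs, so that $|Y|=\Theta(r)$. Join each peg along the outer cycle to a nearest end of a horizontal or vertical path of the wall, and associate with the peg this path together with the joining segment. Each vertex lies in a bounded number of these sets. If $|T|<r$, then the horizontal and vertical paths avoiding $T$ have a connected union, so all but $O(|T|)$ pegs lie in one component of $J[Z]-T$. By (1), these pegs lie in one component of $H-T$. Decreasing $c$ gives (3).
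\end{proof}

In the rest of the paper we work with sequences of objects indexed by $i\to\infty$. We omit the index, and we pass to subsequences freely. The notation $a_1\gg a_2\gg\dots\gg a_k$ means that $\min_j a_j/a_{j+1}\to\infty$.

The \emph{dyadic squares} of a square $Q$ are obtained by repeatedly cutting $Q$ into four. We assign their boundary points so that the squares of each size partition $Q$. For a square $R$, let $3R$ be the concentric square with three times its side.

\begin{theorem}[Azzam--Schul~\cite{AS14}]\label{thm:differentiation}
For every $\delta>0$ there is $C_\delta$ such that the following holds for every square $Q$ and every $\lambda$-Lipschitz map $f$ from $\R^2$ to a metric space. Call a dyadic square $R$ of side $r$ exceptional if no seminorm $\|\cdot\|$ satisfies
\[ \bigl|\operatorname{dist}(f(p),f(p'))-\|p-p'\|\bigr|\le\delta\lambda r\qquad\text{for all }p,p'\in3R. \]
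Then the sum of the areas of the exceptional squares is at most $C_\delta|Q|$.
\end{theorem}

A \emph{scale system} consists of a square $Q$ of side $\ell$ and side lengths $s_1,\dots,s_k$ of dyadic squares of $Q$, where $k\to\infty$ and $\ell\gg s_1\gg\dots\gg s_k$. Given a scale system, choose $s\in\{s_1,\dots,s_k\}$ and $x\in Q$ uniformly and independently at random. For a finite measure $\mu$ on $Q$, set $m_\mu:=\mu(R)/s^2$, where $R$ is the dyadic square of side $s$ containing $x$. Then $\Ex\, m_\mu=\mu(Q)/\ell^2$. Moreover, if we define
\[ \Phi_\mu(r):=\sum_{R\text{ dyadic of side }r}r\sqrt{\mu(R)}, \]
then $\Ex\sqrt{m_\mu}=\Ex\,\Phi_\mu(s)/\ell^2$.

\begin{lemma}\label{lem:scale}
Every scale system has the following properties.
\begin{enumerate}
\item[(1)] If $\mu(Q)=O(\ell^2)$, then for every fixed continuous function $\varphi$ of compact support,
\[ \frac1{s^2}\int\varphi\Bigl(\frac{y-x}{s}\Bigr)\,d\mu(y)-m_\mu\int\varphi\longrightarrow0\quad\text{in probability}. \]
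\item[(2)] If $\beta$ is a measure on $\R^2$ of total mass $O(\ell)$, then $\beta(B(x,Ls))/s\to0$ in probability for every fixed $L$.
\item[(3)] If $f$ is a $\lambda$-Lipschitz map from $\R^2$ to a metric space, with $\lambda$ fixed, then there are seminorms $\|\cdot\|$, depending on $i$, $s$ and $x$, such that for every fixed $L$,
\[ \frac1s\sup_{p,p'\in B(x,Ls)}\bigl|\operatorname{dist}(f(p),f(p'))-\|p-p'\|\bigr|\longrightarrow0\quad\text{in probability}. \]
\item[(4)] If $\mu(Q)\le2\ell^2$ and $\Phi_\mu(s_j)\ge c\ell^2$ for all $j$, then $m_\mu\ge c^2/4$ with probability at least $c^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix a power of two $L$. By the Cauchy--Schwarz inequality, $\Phi_\mu(r)$ is nondecreasing in $r$ and is $O(\ell^2)$. For large $i$ the intervals $[s_j/L,Ls_j]$ are pairwise disjoint, so
\[ \Ex\bigl(\Phi_\mu(Ls)-\Phi_\mu(s/L)\bigr)=O(\ell^2/k). \]
Let $R^+$ and $R^-$ be the dyadic squares of sides $Ls$ and $s/L$ containing $x$, and set $m^\pm:=\mu(R^\pm)/|R^\pm|$. The last estimate says that $\Ex(\sqrt{m^+}-\sqrt{m^-})\to0$. Since $\Ex(m^-\mid R^+)=m^+$, we have
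\[ \Ex\bigl((\sqrt{m^+}-\sqrt{m^-})^2\mid R^+\bigr)=2\sqrt{m^+}\;\Ex\bigl(\sqrt{m^+}-\sqrt{m^-}\mid R^+\bigr). \]
The last factor is nonnegative and $\Ex\,m^+=O(1)$, so both sides tend to zero in probability. There are only $L^4$ dyadic squares of side $s/L$ in $R^+$. Hence, with probability $1-o(1)$, each of them has density $m^++o(1)$, and so $m_\mu=m^++o(1)$.

With probability $1-O(1/L)$, the support of $y\mapsto\varphi((y-x)/s)$ lies in $R^+$. When both events occur, the difference in (1) has absolute value at most $m_\mu\omega(L)+o(1)$, where $\omega(L)\to0$ as $L\to\infty$ by the uniform continuity of $\varphi$. Since $L$ is arbitrary, (1) follows.

For (2), the expectation of $\beta(B(x,Ls))/s$ is at most $O(\ell)\cdot\pi L^2s_1/\ell^2=o(1)$.

For (3), fix $\delta>0$ and a power of two $L$. By Theorem~\ref{thm:differentiation}, the square $R^+$ is exceptional with probability at most $C_\delta/k$. Moreover, $B(x,Ls)\subseteq3R^+$. Now let $L\to\infty$ and $\delta L\to0$ so slowly that $C_\delta/k\to0$.

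For (4), let $p$ be the probability in question. Then $c\le\Ex\sqrt{m_\mu}\le c/2+\sqrt{2p}$.
\end{proof}

We apply Lemma~\ref{lem:scale} as follows. Suppose that finitely many measures and maps are given, together with an event whose probability is bounded away from zero and on which the numbers $m_\mu$ are bounded. Only countably many $\varphi$ and $L$ need to be considered. Hence a diagonal argument gives one outcome $(s,x)$ in the event for each $i$, such that the limits in (1)--(3) hold as ordinary limits. We call such a sequence of outcomes \emph{typical}.

\section{Proof of Theorem~\ref{thm:surface}}\label{sec:surface}

Let $M$ be a Riemannian surface of finite genus and infinite area. A domain is \emph{planar} if it has a neighborhood whose components have genus zero. By Koebe's uniformization theorem for planar Riemann surfaces, we may regard a planar domain as a subset of $\R^2$ with a metric of the form $\rho^2(dy_1^2+dy_2^2)$. We set $\rho=0$ outside the domain. Lengths are then integrals of $\rho$, and the area measure $\mu$ has density $\rho^2$.

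By the Cauchy--Schwarz inequality, if $R$ is a round annulus of width $b$, then the concentric circles in $R$ have average length
\begin{equation}\label{eq:length-area}
\frac1b\int_R\rho\le\frac1b\sqrt{|R|\,\mu(R)}.
\end{equation}
Whenever we cut a domain along a circle or a square chosen by averaging, we choose it transversal to the boundary, so that both parts are domains.

\begin{theorem}[Grigor'yan--Netrusov--Yau~\cite{GNY04}]\label{thm:annuli}
There is $c>0$ such that, for every finite nonatomic measure $\mu$ on $\R^2$ and every integer $n\ge1$, there are $n$ annuli $\{a_j\le|y-x_j|<b_j\}$, with $a_j=0$ allowed, each of measure at least $c\mu(\R^2)/n$, for which the doubled annuli $\{a_j/2\le|y-x_j|<2b_j\}$ are pairwise disjoint.
\end{theorem}

\begin{lemma}\label{lem:surface-piece}
There is $C\ge1$ such that every planar domain $\Omega$ in $M$ has the following properties.
\begin{enumerate}
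\item[(1)] $I_M(t)\le\len(\partial\Omega)+C\sqrt{\area(\Omega)-t}$ whenever $0<t\le\area(\Omega)$.
\item[(2)] If $0<r\le\area(\Omega)$ and $\len(\partial\Omega)\le\area(\Omega)/\sqrt r$, then $\Omega$ contains a domain $P$ with $r/C\le\area(P)\le r$ and $\len(\partial P)\le C\sqrt r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<r\le\area(\Omega)$, and apply Theorem~\ref{thm:annuli} with $n=\lceil4\area(\Omega)/r\rceil$. Some doubled annulus contains area at most $r$, and contains a part of $\partial\Omega$ of length at most $4\len(\partial\Omega)/n$. By~\eqref{eq:length-area}, we can enlarge the corresponding annulus inside its double so that its boundary circles have total length $O(\sqrt r)$. Let $P$ be its intersection with $\Omega$. Then $\area(P)$ lies between a constant multiple of $r$ and $r$, and (2) follows.

Removing $P$ from $\Omega$ increases the boundary length by $O(\sqrt r)$. For (1), fix a small $\sigma>0$ and repeat this removal, each time taking $r$ to be the excess of the remaining area over $t-\sigma$. Stop when the remaining area lies in $[t-\sigma,t]$. Since $r$ decreases geometrically, the boundary length has increased by $O(\sqrt{\area(\Omega)-t+\sigma})$. Restore the area to $t$ by adding a small geodesic disc centered at a fixed point outside $\Omega$, and let $\sigma\to0$.
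\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Suppose that $I_M$ is not linear. Fix $\varepsilon>0$, and call $t$ \emph{bad} if $I_M(t)>(1+\varepsilon)\sqrt{4\pi t}$. Assume for a contradiction that there are arbitrarily large bad numbers. Then we can choose, for each $i$, bad numbers
\[ t_0\gg t_1\gg\dots\gg t_k\gg1,\qquad\text{where }k\to\infty. \]

Let $C$ be as in Lemma~\ref{lem:surface-piece}, and set $\Lambda:=9C^4$. There are domains of arbitrarily large area for which the ratio of boundary length to area is arbitrarily small. By removing a fixed compact part of $M$, we may take them to be planar. Lemma~\ref{lem:surface-piece}\,(2) then gives a planar domain $P$ of area $W$ such that
\[ \Lambda t_0/C\le W\le\Lambda t_0\quad\text{and}\quad\len(\partial P)\le C\sqrt{\Lambda t_0}. \]
Regard $P$ as a subset of $\R^2$, with conformal factor $\rho$ and area measure $\mu$.

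\begin{claim}\label{clm:square}
Along a subsequence, there are a constant $c>0$ and squares $Q$, of side $\ell$ say, with $\int_Q\rho\ge c\ell\sqrt W$.
\end{claim}

\begin{proof}
Otherwise $\int_Q\rho=o(\ell\sqrt W)$ uniformly over all squares. Given a domain $P'\subseteq P$, take a smallest square containing at least $1/50$ of its area, and let $Q$ be the concentric square with twice the side. Since $Q$ is covered by nine squares smaller than the first one, it contains at most $9/50$ of the area of $P'$. By averaging, some concentric square between the two has boundary length $o(\sqrt W)$. It cuts $P'$ into two parts, each of area at most $0.98\area(P')$.

A bounded number of such cuts divides $P$ into parts of area at most $t_0/C^2$. Group these parts greedily into at least $W/(3t_0)$ domains with disjoint interiors, each of area between $t_0$ and $t_0+t_0/C^2$. One of these domains contains a part of $\partial P$ of length at most $3t_0\len(\partial P)/W\le\sqrt{t_0}$. By Lemma~\ref{lem:surface-piece}\,(1), we have $I_M(t_0)\le(2+o(1))\sqrt{t_0}$, which is impossible because $t_0$ is bad.
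\end{proof}

Rescale the plane so that $\ell=\sqrt W$. For $1\le j\le k$, let $s_j$ be the side length of dyadic squares with $\sqrt{t_j}\le s_j<2\sqrt{t_j}$. This defines a scale system. Restrict $\mu$ to $Q$. By the Cauchy--Schwarz inequality and Claim~\ref{clm:square},
\[ \Phi_\mu(s_j)\ge\int_Q\rho\ge c\ell^2. \]
By Lemma~\ref{lem:scale}\,(4) and Markov's inequality, $m_\mu$ lies between two positive constants with probability bounded away from zero. Also, the distance from $x$ to $\partial Q$, divided by $s$, tends to infinity in probability. Choose typical outcomes with these properties for $\mu$ and for the length measure $\beta$ of $\partial P$. Let $t$ be the bad number corresponding to $s$. We may assume that $m_\mu\to m>0$ and $t/s^2\to\tau>0$.

Fix $\delta>0$, and define $r$ by $\pi r^2m=(1+\delta)\tau$. Apply~\eqref{eq:length-area} to the annulus with center $x$ and radii $rs$ and $(1+\delta)rs$. By Lemma~\ref{lem:scale}\,(1), it contains a circle of length at most
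\[ \pi(2+\delta)rs\sqrt m+o(s)=(2+\delta)\sqrt{\pi(1+\delta)t}+o(\sqrt t). \]
The part of $P$ inside this circle has area between $(1+\delta-o(1))t$ and $((1+\delta)^3+o(1))t$. By Lemma~\ref{lem:scale}\,(2), it contains a part of $\partial P$ of length only $o(\sqrt t)$. Lemma~\ref{lem:surface-piece}\,(1) now gives
\[ \frac{I_M(t)}{\sqrt t}\le(2+\delta)\sqrt{\pi(1+\delta)}+C\sqrt{(1+\delta)^3-1}+o(1). \]
For small $\delta$, this contradicts the fact that $t$ is bad.
\end{proof}

\section{Proofs of Theorems~\ref{thm:graph} and~\ref{thm:finite}}\label{sec:graph}

Both theorems follow from the next one.

\begin{theorem}\label{thm:general}
For every $h$ and every $\varepsilon>0$ there is an integer $q$ with the following property. Let $G$ be a graph with no $K_h$ minor, let $F\subseteq V(G)$ be finite, and let $1\le T\le|F|$ satisfy $|N_G(F)|\le|F|/\sqrt T$. Then the positive integers $t\le T$ with $I_G(t)>(1+\varepsilon)\sqrt{12t}$ lie in at most $q$ dyadic intervals.
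\end{theorem}

Theorem~\ref{thm:finite} is the case $F=V(G)$ and $T=|V(G)|$. If $G$ is infinite and $I_G$ is not linear, then a suitable set $F$ exists for every $T$. Hence $I_G(t)>(1+\varepsilon)\sqrt{12t}$ for only finitely many $t$, and Theorem~\ref{thm:graph} follows.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Call $t$ \emph{bad} if $I_G(t)>(1+\varepsilon)\sqrt{12t}$. If the theorem fails, then there is a sequence of triples $(G,F,T)$ satisfying its hypotheses, with bad integers $t_0,\dots,t_k$ such that
\[ T\gg t_0\gg t_1\gg\dots\gg t_k\gg1\qquad\text{and}\qquad k\to\infty. \]
Let $C$ be as in Lemma~\ref{lem:graph-piece}, and set $\Lambda:=9C^4$. Take $X\subseteq U$ from Lemma~\ref{lem:graph-piece}\,(2) with $r=\Lambda t_0$, and set $J:=G[U]$ and $W:=|U|$. Then $|X|=O(\sqrt W)$, and every $S\subseteq U$ satisfies
\begin{equation}\label{eq:marks}
|N_G(S\setminus X)|\le|N_J(S)|+|S\cap X|.
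\end{equation}

\begin{claim}\label{clm:treewidth}
There is a constant $c_1>0$ such that $\tw(J)\ge c_1\sqrt W$ for all large $i$.
\end{claim}

\begin{proof}
Otherwise we may assume that $\tw(J)=o(\sqrt W)$. By deleting a bounded number of bags of an optimal tree decomposition, we obtain a set of $o(\sqrt W)$ vertices whose removal leaves components with at most $t_0/C^2$ vertices each. Group these components into at least $W/(3t_0)$ disjoint sets, each of size between $t_0+\sqrt{t_0}$ and $t_0+\sqrt{t_0}+t_0/C^2$. One of these sets $S$ satisfies $|S\cap X|\le3t_0|X|/W\le\sqrt{t_0}$. By~\eqref{eq:marks} and Lemma~\ref{lem:graph-piece}\,(1), we have $I_G(t_0)\le(2+o(1))\sqrt{t_0}$, a contradiction.
\end{proof}

Apply Lemma~\ref{lem:planar-part} to $J$ to obtain $A$, $Z$, $H$, $z$ and $Y$. Assign each component of $J[Z]-V(H)$ that has a neighbor in $V(H)$ to one such neighbor. For $v\in V(H)$, let $V_v$ consist of $v$ and the vertices of the components assigned to $v$. Set
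\[ w(v):=|V_v|\qquad\text{and}\qquad b(v):=|V_v\cap X|, \]
and extend $w$ and $b$ additively to sets. Then $w\ge1$ and $w(V(H))\le W+1$.

\begin{claim}\label{clm:lift}
Let $S\subseteq V(H)$ and $S^+:=S\cup N_H(S)$. If $z\notin S^+$, then there is $\widehat S\subseteq V(G)$ with
\[ w(S)-b(S^+)\le|\widehat S|\le w(S^+)\quad\text{and}\quad|N_G(\widehat S)|\le|N_H(S)|+b(S^+)+|A|. \]
\end{claim}

\begin{proof}
Let $S'$ be the union of $S$ and all components of $J[Z]-V(H)$ with a neighbor in $S$. By Lemma~\ref{lem:planar-part}\,(1), the neighbors in $J-A$ of such a component lie in $S^+$. Hence
\[ \bigcup_{v\in S}V_v\subseteq S'\subseteq\bigcup_{v\in S^+}V_v. \]
Together with Lemma~\ref{lem:planar-part}\,(2), this also gives $N_J(S')\subseteq N_H(S)\cup A$. By~\eqref{eq:marks}, the set $\widehat S:=S'\setminus X$ is as required.
\end{proof}

By the circle packing theorem~\cite{K36}, $H$ is the contact graph of closed discs in the plane with disjoint interiors. Let $r_v$ be the radius of the disc of $v$. Note that $|Y|\to\infty$ by Lemma~\ref{lem:planar-part}\,(3). Take a smallest closed square containing the centers of at least $|Y|/50$ discs of $Y$, and let $Q$ be the concentric square with twice the side. Rescale the plane so that $Q$ has side $\ell:=\sqrt W$.

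Define a scale system by $\sqrt{t_j}\le s_j<2\sqrt{t_j}$ for $1\le j\le k$. Let $\mu$ and $\beta$ be the measures on $Q$ that put masses $w(v)$ and $b(v)$, respectively, at each center lying in $Q$.

\begin{claim}\label{clm:density}
The parts of the circles of the packing that lie in $Q$ have total length $O(W)$. Moreover, there is a constant $c_2>0$ such that $\Phi_\mu(s_j)\ge c_2W$ for all $j$ and all large $i$.
\end{claim}

\begin{proof}
In this proof, sums are taken over the discs that meet $Q$. Set $\bar r_v:=\min\{r_v,\ell\}$. Each of these discs contains a disc of radius $\bar r_v$ lying within distance $2\ell$ of $Q$. So $\sum\bar r_v^2=O(W)$, and $\sum\bar r_v=O(W)$ by the Cauchy--Schwarz inequality. The circle of $v$ has length at most $2\pi\bar r_v$ in $Q$, which proves the first assertion.

As in Claim~\ref{clm:square}, each square concentric with $Q$ and of side between $\ell/2$ and $\ell$ contains between $1/50$ and $9/50$ of the centers of $Y$. The discs meeting its boundary separate the discs inside from those outside. By Lemma~\ref{lem:planar-part}\,(3) and Claim~\ref{clm:treewidth}, their number is at least a constant multiple of $\sqrt W$. Integrating over the side of the square gives $\sum\bar r_v\ge cW$ for a constant $c>0$.

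Fix $s=s_j$, so that $1\ll s\ll\ell$. The discs with $r_v>s$ contribute $O(W/s)=o(W)$ to $\sum\bar r_v$. The discs with $r_v\le s$ and center outside $Q$ lie in a set of area $O(s\ell)$, so they contribute $O(\sqrt{Ws\ell})=o(W)$. Finally, the discs with $r_v\le s$ and center in a dyadic square $R$ of side $s$ lie in $3R$, and there are at most $\mu(R)$ of them. They contribute at most $2s\sqrt{\mu(R)}$. Hence $2\Phi_\mu(s)\ge(c-o(1))W$.
\end{proof}

Fix $\eta\in(0,1)$, to be chosen at the end. Superimpose a grid of horizontal and vertical lines with spacing $1/\eta$. By Claim~\ref{clm:density}, a random translate of the grid has $O(\eta W)$ crossings with the circles in $Q$ on average. Choose a translate in general position with $O(\eta W)$ such crossings, and let $\nu$ be their counting measure.

Let $\Gamma$ be the union of the circles and the grid lines. It is a connected $4$-regular plane multigraph, whose vertices are the tangencies and the crossings. Its faces have diameter at most $\sqrt2/\eta$. For points $p,p'\notin\Gamma$, let $d(p,p')$ be the least number of crossings with $\Gamma$ of a curve from $p$ to $p'$ that avoids the vertices of $\Gamma$. Thus $d$ is the distance in the dual multigraph $\Gamma^*$. The grid ensures that
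\begin{equation}\label{eq:grid}
\text{a curve with $n$ crossings has Euclidean diameter at most $\sqrt2(n+1)/\eta$.}
\end{equation}

Let $\sigma$ be the length measure of $\Gamma\cap Q$. Its total mass is $O(W)$. For $\lambda>0$, let $E$ be the set of interior points $p$ of $Q$ with $\sigma(B(p,r))\le\lambda r^2$ for all $r>0$. Then $E\cap\Gamma=\emptyset$, and the Hardy--Littlewood maximal inequality gives $|Q\setminus E|=O(W/\lambda)$.

\begin{claim}\label{clm:lipschitz}
We have $d(p,p')=O(\lambda|p-p'|)$ for all $p,p'\in E$.
\end{claim}

\begin{proof}
Set $r:=|p-p'|$, and choose $y$ uniformly in $Q\cap B(p,r)$. This set has area at least a constant multiple of $r^2$, so the direction of $y$ from $p$ has bounded density. The segment $py$ lies in $Q$, and its expected number of crossings is at most a constant multiple of
\[ \int_{B(p,2r)}\frac{d\sigma(u)}{|u-p|}=O(\lambda r). \]
The same holds for the segment $p'y$.
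\end{proof}

Map $(E,d)$ into an $\ell^\infty$ space, preserving distances. By Claim~\ref{clm:lipschitz}, this map extends, coordinate by coordinate, to an $O(\lambda)$-Lipschitz map $f$ on $\R^2$. Let $\chi$ be Lebesgue measure restricted to $E$. By Claim~\ref{clm:density}, Lemma~\ref{lem:scale}\,(4) and Markov's inequality, we can fix $\lambda$ and constants $c_3,C_3>0$, all independent of $\eta$, such that the event
\[ c_3\le m_\mu\le C_3,\qquad m_\nu\le C_3\eta,\qquad m_\chi\ge1/2 \]
has probability bounded away from zero. The distances from $x$ to $\partial Q$ and to the center of the disc of $z$, divided by $s$, tend to infinity in probability. Choose typical outcomes with all these properties for $\mu$, $\nu$, $\chi$, $\beta$ and $f$, and translate the plane so that $x=0$.

Let $t$ be the bad integer corresponding to $s$. We may assume that $m_\mu\to m$, $m_\nu\to m'$ and $t/s^2\to\tau>0$. Since $f$ is Lipschitz, we may also assume that the seminorms converge to a seminorm $\|\cdot\|$. For every fixed $L$, the following hold uniformly in $B(0,Ls)$.
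\begin{itemize}
\item[(a)] Every point is within Euclidean distance $o(s)$ of $E$, and $d(p,p')=\|p-p'\|+o(s)$ for $p,p'\in E$.
\item[(b)] Every disc of the packing that meets $B(0,Ls)$ has radius $o(s)$. The disc of $z$ does not meet $B(0,Ls)$ for large $i$, and $\beta(B(0,Ls))=o(s)$.
\end{itemize}
Indeed, (a) follows from Lemma~\ref{lem:scale}\,(1) for $\chi$ and from Lemma~\ref{lem:scale}\,(3). For (b), a disc of radius at least $\delta s$ meeting $B(0,Ls)$ would contain a disc of radius $\delta s/4$ that lies in $B(0,(L+2\delta)s)$ and has $\mu$-measure zero. For fixed $\delta>0$, this contradicts Lemma~\ref{lem:scale}\,(1), as $m>0$. The rest of (b) follows from the choice of the outcomes.

By (a) and~\eqref{eq:grid}, the seminorm $\|\cdot\|$ is a norm. Let $K$ be the unit ball of the dual norm, so that $\|\cdot\|$ is the support function of $K$. Fix $\delta>0$. Let $\Psi$ be obtained from $K$ by a rotation through a right angle and a dilation, with factor $\kappa$ say, such that
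\begin{equation}\label{eq:size}
m|\Psi|=(1+\delta)\tau.
\end{equation}
The integral of the support function of $K$ over $\partial K$, evaluated at the outer unit normal, is $2|K|$. Hence the length of $\partial\Psi$ in the norm $\|\cdot\|$ is $2\kappa|K|=2\sqrt{|K||\Psi|}$.

Draw $\Gamma^*$ in the usual way, with each vertex $v$ at a point $y_v$ of the corresponding face.

\begin{claim}\label{clm:cycle}
There is a cycle $\gamma$ of $\Gamma^*$, of length at most $2s\sqrt{|K||\Psi|}+o(s)$, that surrounds the origin and lies within Euclidean distance $o(s)$ of $\partial(s\Psi)$. For each vertex $v$ of $\gamma$ there is $p\in E$ with $d(y_v,p)=o(s)$.
\end{claim}

\begin{proof}
Inscribe in $\partial(s\Psi)$ a polygon whose sides have length $o(s)$, and move its corners to nearby points of $E$. If the number of corners tends to infinity slowly enough, then by (a) the $d$-distances between consecutive corners are $o(s)$, and their sum is at most $2s\sqrt{|K||\Psi|}+o(s)$. Join consecutive corners by shortest paths of $\Gamma^*$. By~\eqref{eq:grid}, each path has Euclidean diameter $o(s)$, so the resulting closed walk winds once around the origin. Decompose the walk into cycles and edges traversed back and forth. One of the cycles has nonzero winding number, and we take it as $\gamma$.
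\end{proof}

Orient $\gamma$ counterclockwise. Its interior lies between $(1-o(1))s\Psi$ and $(1+o(1))s\Psi$. By (b) and Lemma~\ref{lem:scale}\,(1), at most $(m+o(1))|\Psi|s^2$ discs meet this interior. Since $H$ is a simple planar graph, there are at most three times as many tangencies among them. Counting also the crossings of grid lines with circles and with each other, we see that the number $n_\gamma$ of vertices of $\Gamma$ inside $\gamma$ satisfies
\begin{equation}\label{eq:vertices}
n_\gamma\le(3m+m'+\eta^2+o(1))\,|\Psi|s^2.
\end{equation}

\begin{claim}\label{clm:calibration}
$|K|\le4(3m+m'+\eta^2)$.
\end{claim}

\begin{proof}
Fix distinct Euclidean unit vectors $u_1,\dots,u_n$, in counterclockwise order, at which $\|\cdot\|$ is differentiable. Indices are taken modulo $n$. Let $g_j$ be the gradient of $\|\cdot\|$ at $u_j$. The points $g_j$ lie on $\partial K$ in counterclockwise order, possibly with repetitions. So their convex hull $K'$ satisfies
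\[ 2|K'|=\sum_j\det(g_j,g_{j+1}). \]
Since $\langle g_j,u_j\rangle=\|u_j\|$, we can make $|K'|$ arbitrarily close to $|K|$ by taking the $u_j$ dense enough. It therefore suffices to bound $|K'|$.

Fix a large number $L$. Let $\Omega$ be a disc centered at the origin, of radius $Ls+o(s)$ and in general position with respect to $\Gamma$. Call the components of $\Omega\setminus\Gamma$ \emph{cells}, and define the distance $d_\Omega$ between cells in the same way as $d$, using only curves in $\Omega$. We have
\begin{equation}\label{eq:intrinsic}
d_\Omega(p,p')=\|p-p'\|+o(s)\qquad\text{for }p,p'\in E\cap B(0,(L-\theta)s)
\end{equation}
for each fixed $\theta>0$. The lower bound holds because $d_\Omega\ge d$. For the upper bound, follow the segment $pp'$ in short steps as in Claim~\ref{clm:cycle}. By a diagonal argument, \eqref{eq:intrinsic} also holds for some sequence $\theta\to0$.

For each $j$, choose points $p_j\in E\cap B(0,(L-\theta)s)$ and $p_j'\in E\setminus\overline\Omega$, both within distance $o(s)$ of $Lsu_j$. Take a curve from $p_j$ to $p_j'$ with $o(s)$ crossings, and let $z_j\notin\Gamma$ be its first point on $\partial\Omega$. By~\eqref{eq:grid}, the points $z_1,\dots,z_n$ occur on $\partial\Omega$ in this cyclic order. Let $f_j$ be the $d_\Omega$-distance from the cell incident with $z_j$. By~\eqref{eq:intrinsic} and Claim~\ref{clm:cycle}, every vertex $v$ of $\gamma$ satisfies $f_j(v)=\|Lsu_j-y_v\|+o(s)$. Hence
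\begin{equation}\label{eq:linear}
\bigl|f_j(v)-Ls\|u_j\|+\langle g_j,y_v\rangle\bigr|\le(\omega(L)+o(1))s,
\end{equation}
where $\omega(L)\to0$ as $L\to\infty$.

For adjacent cells $v$ and $v'$, define
\[ \alpha(v,v'):=\frac12\sum_j\bigl(f_j(v)f_{j+1}(v')-f_{j+1}(v)f_j(v')\bigr)=-\alpha(v',v). \]
We estimate the sum $\alpha(\gamma)$ of $\alpha$ along $\gamma$ in two ways.

First, $\alpha(\gamma)$ is the sum over $j$ of the signed areas of the closed polygons with corners $(f_j(v),f_{j+1}(v))$, where $v$ runs along $\gamma$. These polygons have length $O(s)$, and so does the polygon with corners $y_v$, with constants independent of $L$. By~\eqref{eq:linear}, replacing each $f_j(v)$ by $-\langle g_j,y_v\rangle$ changes each signed area by $O((\omega(L)+o(1))s^2)$. The polygon with corners $y_v$ has signed area $(|\Psi|+o(1))s^2$. Indeed, it winds once around the origin, and the radial projection onto $\partial(s\Psi)$ moves its points by $o(s)$ and keeps its length $O(s)$. Therefore
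\begin{equation}\label{eq:stokes}
\alpha(\gamma)=\bigl(2|K'||\Psi|+O(\omega(L))+o(1)\bigr)s^2.
\end{equation}

Secondly, $\alpha(\gamma)$ is the sum, over the vertices of $\Gamma$ inside $\gamma$, of the sums of $\alpha$ around them. Consider one such vertex, with surrounding cells $v_1,v_2,v_3,v_4$ in counterclockwise order, and set
\[ \xi_j:=f_j(v_3)-f_j(v_1),\qquad\zeta_j:=f_j(v_4)-f_j(v_2). \]
The sum of $\alpha$ around this vertex is $\frac12\sum_j(\xi_j\zeta_{j+1}-\xi_{j+1}\zeta_j)$. This is the signed area of the closed polygon $\Pi$ with corners $(\xi_1,\zeta_1),\dots,(\xi_n,\zeta_n)$. Since $f_j$ changes by at most one between adjacent cells, we have $|\xi_j\pm\zeta_j|\le2$. So $\Pi$ lies in the convex set $\{|\xi|+|\zeta|\le2\}$, which has area $8$.

Let $\xi$ be a real number that is not an integer. Color a cell $v$ red if $d_\Omega(v,v_3)-d_\Omega(v,v_1)<\xi$, and blue otherwise. A shortest path from a red cell to $v_3$ is entirely red, and a shortest path from a blue cell to $v_1$ is entirely blue. Thus each color class is connected. By the Jordan curve theorem, no four of the points $z_j$ alternate in color along $\partial\Omega$. This means that $\Pi$ crosses the vertical line with abscissa $\xi$ at most twice. Hence the winding number of $\Pi$ has absolute value at most one almost everywhere, and its signed area is at most $8$.

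It follows that $\alpha(\gamma)\le8n_\gamma$. Combine this with~\eqref{eq:vertices} and~\eqref{eq:stokes}, and let first $i\to\infty$ and then $L\to\infty$. We obtain $|K'|\le4(3m+m'+\eta^2)$, which proves Claim~\ref{clm:calibration}.
\end{proof}

Let $S$ be the set of vertices of $H$ whose discs lie in the interior of $\gamma$, and set $S^+:=S\cup N_H(S)$. The disc of each vertex in $N_H(S)$ meets $\gamma$, so $\gamma$ crosses its circle at least twice. By Claims~\ref{clm:cycle} and~\ref{clm:calibration} and by~\eqref{eq:size},
\[ |N_H(S)|^2\le(|K||\Psi|+o(1))s^2\le\Bigl(12+\frac{4(C_3\eta+\eta^2)}{c_3}+o(1)\Bigr)(1+\delta)t. \]
By (b) and Lemma~\ref{lem:scale}\,(1), both $w(S)$ and $w(S^+)$ are equal to $(1+\delta+o(1))t$. Moreover, $z\notin S^+$ and $b(S^+)=o(\sqrt t)$. Applying Lemma~\ref{lem:graph-piece}\,(1) to the set $\widehat S$ of Claim~\ref{clm:lift}, we get
\[ \frac{I_G(t)}{\sqrt t}\le\sqrt{\Bigl(12+\frac{4(C_3\eta+\eta^2)}{c_3}\Bigr)(1+\delta)}+C\sqrt\delta+o(1). \]
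The constants $C$, $c_3$ and $C_3$ do not depend on $\eta$ or $\delta$. If $\eta$ and $\delta$ are small enough, then the right side is less than $(1+\varepsilon)\sqrt{12}$ for large $i$. This contradicts the fact that $t$ is bad.
\end{proof}

\end{document}
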